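# A Short Proof of the Performance Bounds for Testing-Based Forward Model Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives an elementary proof of the bounds of Kozbur (2020) on the fit and the size of a model chosen by forward selection, using either a fixed threshold or hypothesis tests. The proof expands one square and evaluates one integral, and does not use Grothendieck's inequality. It also improves the result. With $s_0$ relevant covariates and minimal sparse eigenvalue $\varphi$, the bound on false selections under a fixed threshold falls from $80\varphi^{-4}s_0$ to $6\varphi^{-1}s_0$, which is optimal up to a constant. The testing-based bound improves similarly.

**Keywords:** forward regression, hypothesis testing, sparse eigenvalues, orthogonal matching pursuit.

## 1. Introduction

This paper revisits the analysis of *Testing-Based Forward Model Selection* (TBFMS), a procedure that builds a regression one covariate at a time and stops when no remaining covariate tests as significant. The main result of Kozbur (2020), hereafter [K], is its Theorem 4. It states that TBFMS fits well and selects at most a constant multiple of the number $s_0$ of relevant covariates. Theorem 1 of [K] is the counterpart for selection with a fixed threshold. (Numbering follows the arXiv version.)

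The difficult assertion is the bound on the number of selections. It places no restriction on the magnitudes of the coefficients, and it depends on the design only through a minimal sparse eigenvalue. The proof in [K], developed from Kozbur (2017), constructs two orthogonalizations and divides the false selections into two classes. It then factors a matrix of coefficient ratios through an auxiliary autoregression and applies Grothendieck's inequality.

The closest other results concern orthogonal matching pursuit. Zhang (2011) bounds the number of iterations by an induction over nested sets of coefficients, and Cohen, Dahmen and DeVore (2017) simplify that argument. Livshitz and Temlyakov (2014), Temlyakov (2014) and Dilworth et al. (2021) treat more general dictionaries. To obtain $O(s_0)$ iterations, these analyses also need a maximal sparse eigenvalue or an unconditionality constant to be bounded. A minimal sparse eigenvalue alone leaves an extra factor $\log s_0$, so they do not give the theorems of [K].

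The proof here rests on one observation. Suppose that no covariate can lower the loss by more than $u^2$. Then the excess loss is at most

$$\sum_{j}\big(2u|\theta_{0j}|-\varphi\,\theta_{0j}^2\big)_+ ,$$

where $\theta_0$ is the coefficient vector and $\varphi$ is the minimal sparse eigenvalue. Apart from a noise term, this sum therefore bounds the combined gain of all steps that each gain at most $u^2$. Integrating against $2u^{-3}\,du$ counts every step exactly once, while each nonzero coefficient contributes $4/\varphi$ whatever its magnitude.

Several ingredients are borrowed. The expansion behind the display is standard; see Shalev-Shwartz, Srebro and Zhang (2010) and Zhang (2011, Lemma A.3). Bounding each summand by $u^2/\varphi$ gives essentially the inequality of Das and Kempe (2011). Counting greedy steps according to their gains goes back at least to the analysis of set cover by Lovász (1975). Treating both procedures in a common Hilbert space follows [K]. The step that appears to be new is to keep the summands separate, which makes the integral converge.

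Sections 2 and 3 state the results and show that they contain those of [K]. Theorem 4 of [K] relies on three implicit conventions, and one exponent in it needs correction. Section 3 specifies these points, and Section 4 shows by counterexample that none can be ignored. The proofs are in Appendix A and use no outside results.

## 2. Precursor: Simple Forward Selection

### 2.1 Framework

Observations $(x_i,y_i)\in\mathbb R^p\times\mathbb R$, $i\le n$, follow the model

$$y_i=x_i'\theta_0+\varepsilon_i ,$$

and $S_0=\operatorname{supp}(\theta_0)$ has $s_0$ elements. Write $\mathbb E_n$ for the sample average, and set

$$G=\mathbb E_n[x_ix_i'],\qquad \lambda=\|\mathbb E_n[x_i\varepsilon_i]\|_\infty,\qquad \ell(\theta)=\mathbb E_n[(y_i-x_i'\theta)^2].$$

Let $\ell(S)$ be the minimum of $\ell$ over vectors supported on $S$, and let $\Delta_j\ell(S)=\ell(S\cup\{j\})-\ell(S)$. The smallest and largest eigenvalues among principal submatrices of $G$ of order at most $k$ are denoted $\varphi_{\min}(k)(G)$ and $\varphi_{\max}(k)(G)$. A bound that divides by a zero eigenvalue is read as vacuous.

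**Algorithm 1** (*Simple Forward Selection*). Fix $t>0$ and start from $\hat S=\varnothing$. While some $j\notin\hat S$ has $-\Delta_j\ell(\hat S)>t$, add an index maximizing $-\Delta_j\ell(\hat S)$. Return $\hat S$, its size $\hat s$, and a least squares estimate $\hat\theta$ supported on $\hat S$.

The threshold $t=0$ needs no separate treatment, because it produces the same path as any sufficiently small positive threshold.

### 2.2 Formal Analysis

**Theorem 1.** *Suppose $\mathbb E_n[x_{ij}^2]=1$ for all $j$. Algorithm 1 has the following properties.*

*(a) The prediction error satisfies*

$$\mathbb E_n[(x_i'\theta_0-x_i'\hat\theta)^2]^{1/2}\le \varphi_{\min}(\hat s+s_0)(G)^{-1/2}\Big[(\hat s+s_0)^{1/2}\lambda+(s_0t)^{1/2}\Big].$$

*(b) If an integer $0\le m\le|\hat S\setminus S_0|$ satisfies $t^{1/2}\ge 2\varphi_{\min}(m+s_0)(G)^{-1/2}\lambda$, then*

$$m\le 6\,\varphi_{\min}(m+s_0)(G)^{-1}s_0 .$$

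Theorem 1 of [K] has the larger quantity $(\hat s+s_0)^{1/2}(2\lambda+t^{1/2})$ in place of the bracket in (a). In (b), it assumes $t^{1/2}\ge2\varphi_{\min}^{-1}\lambda$ and concludes $m\le80\varphi_{\min}^{-4}s_0$. The normalization forces $\varphi_{\min}\le1$, so both of its statements follow.

The asymptotic Theorems 2 and 3 of [K] follow as well. They assume $s_0=o(K_n)$ and $t=O(\log p/n)$. They also assume that, with probability tending to one, $\varphi_{\min}(K_n)(G)^{-1}=O(1)$ and $t^{1/2}\ge2\varphi_{\min}(K_n)(G)^{-1}\lambda$. On that event, apply (b) to $m=\min\{|\hat S\setminus S_0|,K_n-s_0\}$. This gives $m=O(s_0)$, so $m<K_n-s_0$ for large $n$, and hence $\hat s=O(s_0)$. By (a), the prediction error is $O(\sqrt{s_0\log p/n})$. The eigenvalue bound transfers this rate to $\|\hat\theta-\theta_0\|_2$, and Cauchy–Schwarz gives $\|\hat\theta-\theta_0\|_1=O(s_0\sqrt{\log p/n})$.

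## 3. Testing-Based Forward Model Selection

### 3.1 Framework

The data are now random. Let $\mathscr E(\theta)=\mathrm E\,\ell(\theta)$, and obtain $\mathscr E(S)$ and $\Delta_j\mathscr E(S)$ from this function as in Section 2. For each $j$ and $S$ there is a test $T_{jS\alpha}\in\{0,1\}$ of the hypothesis $\Delta_j\mathscr E(S)=0$, with statistic $W_{jS}$.

**Algorithm 2** (*TBFMS*). Start from $\hat S=\varnothing$. While some $j\notin\hat S$ has $T_{j\hat S\alpha}=1$, add such an index with the largest $W_{j\hat S}$. Return $\hat S$, its size $\hat s$, and a least squares estimate $\hat\theta$ supported on $\hat S$.

In [K], large values of the statistic are assumed to lead to rejection. To make this precise, call the tests *ordered* if $T_{jS\alpha}=1$ and $W_{kS}>W_{jS}$ imply $T_{kS\alpha}=1$. Tests whose critical values vary with $j$, such as those in Definition 1 of [K], need not be ordered. The theorem below covers both cases.

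### 3.2 Formal Analysis

The next two conditions are Conditions 2 and 3 of [K], with the subscript "test" dropped. The requirement there that $K$ be large is moved into the theorem.

**Condition 1** (*Tests*). There are an integer $K>s_0$ and positive constants $\alpha,\delta,c,c',c''$ for which each implication below holds, simultaneously over all $j,k$ and $|S|\le K$, with the stated probability.

1. With probability at least $1-\delta/3$: if $-\Delta_j\mathscr E(S)\ge c$, then $T_{jS\alpha}=1$.
2. With probability at least $1-\alpha-\delta/3$: if $T_{jS\alpha}=1$, then $-\Delta_j\mathscr E(S)>c'$.
3. With probability at least $1-\delta/3$: if $T_{jS\alpha}=1$ and $W_{jS}\ge W_{kS}$, then $-\Delta_j\mathscr E(S)\ge-c''\Delta_k\mathscr E(S)$.

**Condition 2** (*Regularity*). Let $\varphi=\varphi_{\min}(K)(\mathrm E[G])>0$. There is a decomposition $\varepsilon_i=\varepsilon_i^{\rm o}+\varepsilon_i^{\rm a}$ such that, for all $j$,

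$$\mathrm E\,\mathbb E_n[x_{ij}^2]=1,\quad \mathrm E\,\mathbb E_n[(\varepsilon_i^{\rm o})^2]<\infty,\quad \mathrm E\,\mathbb E_n[\varepsilon_i^{\rm o}x_{ij}]=0,\quad \mathrm E\,\mathbb E_n[(\varepsilon_i^{\rm a})^2]\le\frac{c'}{2\varphi}.$$

Set $\kappa=c''$ for ordered tests and $\kappa=\min\{c'',c'/c\}$ otherwise. Define

$$B=\frac1\varphi\Big(\frac{4s_0}{\kappa}+\frac12\Big),\qquad \phi_-=\varphi_{\min}(\hat s+s_0)(G),\qquad \phi_+=\varphi_{\max}(\hat s+s_0)(G).$$

**Theorem 2.** *Suppose Conditions 1 and 2 hold and $B+s_0<K$. With probability at least $1-\alpha-\delta$, Algorithm 2 satisfies all three of the following bounds:*

*(a)* $\ \mathscr E(\hat S)-\mathscr E(S_0)\le s_0c/\varphi$;

*(b)* $\ \hat s\le B$;

*(c)* $\ \mathbb E_n[(x_i'\theta_0-x_i'\hat\theta)^2]^{1/2}\le \phi_-^{-1/2}\hat s^{1/2}\lambda+\phi_+^{1/2}\varphi^{-1}\big[(s_0c)^{1/2}+(c'/2)^{1/2}\big]$.

### 3.3 Recovering the Original Statement

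Theorem 4 of [K] assumes $(80\varphi^{-4}(c'')^{-3}+1)s_0<K$. It asserts (a) together with

$$\hat s\le\big(80\varphi^{-4}(c'')^{-3}+1\big)s_0, \tag{3.1}$$

$$\mathbb E_n[(x_i'\theta_0-x_i'\hat\theta)^2]^{1/2}\le \phi_+^{1/2}\phi_-^{-1/2}\hat s^{1/2}\lambda+3\phi_+\phi_-^{-1/2}\varphi^{-1}\big((\hat s+s_0)c\big)^{1/2}. \tag{3.2}$$

This statement must be read with ordered tests, $c'\le c$ and $s_0\ge1$. The first two conventions are used in the proofs of Lemmas 5 and 4 of [K], respectively.

Under these conventions, suppose first that $c''\le1$. Then

$$B\le 4.5\,\varphi^{-1}(c'')^{-1}s_0\le80\,\varphi^{-4}(c'')^{-3}s_0 .$$

Thus the assumption on $K$ in [K] implies that of Theorem 2, and (b) implies (3.1). The case $c''>1$ is degenerate. Parts 2 and 3 of Condition 1, with $k=j$, then rule out any rejection. So $\hat s=0$, and the proof of (a) and (c) applies with only $K>s_0$.

For (3.2), the bracket in (c) is at most $2(s_0c)^{1/2}$, and $\phi_-\le\phi_+$. Hence the second term of (c) is at most the second term of (3.2). The same holds for the first terms when $\phi_+\ge1$. This includes fixed designs, covariates normalized in sample, and the application in [K], which conditions on the covariates.

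When $\phi_+<1$, the bound (3.2) can be false. Its derivation bounds the operator norm of $G_{\hat S}^{-1}$ by $\phi_-^{-1/2}$, where $\phi_-^{-1}$ is needed. The corrected first term is $\phi_+^{1/2}\phi_-^{-1}\hat s^{1/2}\lambda$, and (c) implies the corrected bound for every value of $\phi_+$.

## 4. Examples and Extensions

This section is not needed for the proofs of Theorems 1 and 2.

### 4.1 Sharpness of the Sparsity Bound

Let $e_*,e_0,e_1,\dots,e_q$ be orthonormal for the empirical inner product. Take two true covariates $(e_0\pm e_*)/\sqrt2$, false covariates $(2e_0+e_k)/\sqrt5$ for $1\le k\le q$, and $y=e_0$. Then $\varepsilon=0$.

Suppose only false covariates have entered, and let $R>0$ be the current loss. A true covariate would lower the loss by $R^2/(R+1)$, and a new false one by $R^2/(R+1/4)$. For small $t$, Algorithm 1 therefore selects all $q$ false covariates.

If a combination $z$ of the covariates has coordinates $z_*,z_0,\dots,z_q$, then its coefficient vector has squared norm

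$$z_*^2+\Big(z_0-2\sum_{k=1}^q z_k\Big)^2+5\sum_{k=1}^q z_k^2\le(4q+6)\|z\|^2 .$$

Hence $\varphi_{\min}^{-1}\le10q$. For even $s_0$, take $s_0/2$ mutually orthogonal copies of this design and add their outcomes. The number of false selections is $qs_0/2\ge\varphi_{\min}^{-1}s_0/20$. Since $q$ is arbitrary, Theorem 1(b) has the correct order in both $s_0$ and $\varphi_{\min}$.

### 4.2 Necessity of the Conventions in Section 3.3

In these examples $W_{jS}=-\Delta_j\mathscr E(S)$, $c''=1$, and $K$ is large. Unless stated otherwise, the covariates are nonrandom and a test rejects exactly when $W_{jS}>c'$. Conditions 1 and 2 hold with arbitrarily small $\alpha$ and $\delta$.

1. *Tests that are not ordered.* Take $q$ orthonormal false covariates. Let $y$ equal a single true covariate, which has inner product $1/(2\sqrt q)$ with each of them. Then $\varphi=1/2$. Set $c=2$ and $c'=1/(8q)$, and let the test for the true covariate never reject. Then $\hat s=q$, which violates (3.1) for large $q$.

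2. *The case $c'>c$.* Take $p=1$, $x_i=\theta_0=1$, $\varepsilon_i=\varepsilon_i^{\rm a}=-1$, $c'=2$ and $c=1/100$. Nothing is selected. The prediction error is $1$, while (3.2) gives $3/10$.

3. *The case $s_0=0$.* Take two covariates with inner product $3/4$, so that $\varphi=1/4$. Let $y=\varepsilon^{\rm a}$ equal the first, and set $c=1$ and $c'=1/2$. Then $\hat s=1$, while (3.1) gives $0$.

4. *The case $\phi_+<1$.* Take $p=1$, $\theta_0=1$, $c=1$ and $c'=1/2$. For all $i$, let $x_i=Z$ and $\varepsilon_i=\varepsilon_i^{\rm o}=\xi$. Here $Z^2$ is uniform on $\{1/36,71/36\}$ and $\xi$ is an independent fair sign. The prediction error is $1$. The right side of (3.2) is $(1+3\sqrt2)|Z|$, which is below $1$ with probability $1/2$.

### 4.3 Orthogonal Matching Pursuit

Orthogonal matching pursuit adds the covariate having the largest absolute inner product with the current least squares residual. The same two lemmas apply to it.

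**Theorem 3.** *Suppose $\mathbb E_n[x_{ij}^2]=1$ for all $j$ and $s_0\ge1$. Let $N$ satisfy $N\ge5s_0/\varphi$, where $\varphi=\varphi_{\min}(N+s_0)(G)>0$. Let $A_N$ be the model after $N$ steps of orthogonal matching pursuit. Then*

$$\ell(A_N)\le\ell(\theta_0)+\nu^2\le2\ell(\theta_0),$$

*where $\nu$ is the empirical norm of the projection of $\varepsilon$ on the covariates in $A_N\cup S_0$.*

Zhang (2011, Theorem 2.1) obtains a bound of this type after $4s_0\varphi^{-1}\ln\big(20\varphi_{\max}(s_0)(G)/\varphi\big)$ steps, and conjectures that the logarithm is necessary. Theorem 3 shows that it is not needed for squared loss.

## 5. Conclusion

The finite sample theory of TBFMS follows from a coordinatewise bound on the excess loss and its integral over the size of a step. The resulting sparsity bound is linear in $\varphi^{-1}$. Verifying Condition 1 for particular tests, as in Theorem 5 of [K], is a separate problem and has not been revisited here.

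## Appendix A. Proofs

### A.1 Two Lemmas

Let $x_1,\dots,x_p$ now denote unit vectors in a real Hilbert space. Write $X\theta=\sum_j\theta_jx_j$, and let $y=X\theta_0+\varepsilon$. Put $L(\theta)=\|y-X\theta\|^2$.

For a set $S$, let $b_S$ minimize $L$ among vectors supported on $S$. Define

$$r_S=y-Xb_S,\qquad L(S)=\|r_S\|^2,\qquad \rho(S)=\max_j|\langle r_S,x_j\rangle| .$$

The residual $r_S$ is orthogonal to $x_j$ for $j\in S$. Adding $\langle r_S,x_j\rangle x_j$ to the fit shows that the *gain* from covariate $j$ satisfies

$$g_j(S):=L(S)-L(S\cup\{j\})\ge\langle r_S,x_j\rangle^2. \tag{A.1}$$

Fix $U\supseteq S_0$. Suppose $\varphi>0$ and $\nu\ge0$ are such that, for all $h$ supported on $U$,

$$\|Xh\|^2\ge\varphi\|h\|_2^2,\qquad |\langle\varepsilon,Xh\rangle|\le\nu\|Xh\|. \tag{A.2}$$

For $S\subseteq U$, put $d_S=\|X(\theta_0-b_S)\|$. Since $r_S=\varepsilon+X(\theta_0-b_S)$,

$$L(S)-L(\theta_0)\ge d_S^2-2\nu d_S\ge-\nu^2. \tag{A.3}$$

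**Lemma 1.** *Let $S\subseteq U$ and $u\ge\rho(S)$. For every $\theta$ supported on $S_0$,*

$$L(S)-L(\theta)\le\sum_{j\in S_0}\big(2u|\theta_j|-\varphi\theta_j^2\big)_+\le\frac{s_0u^2}{\varphi}.$$

*In addition, $d_S\le\nu+u(s_0/\varphi)^{1/2}$.*

*Proof.* Let $h=\theta-b_S$. Expand $L(\theta)=\|r_S-Xh\|^2$ and use the orthogonality of the residual:

$$L(S)-L(\theta)=2\langle r_S,Xh\rangle-\|Xh\|^2\le 2u\sum_{j\in S_0\setminus S}|h_j|-\|Xh\|^2. \tag{A.4}$$

On $S_0\setminus S$ one has $h_j=\theta_j$, and (A.2) gives $\|Xh\|^2\ge\varphi\sum_{j\in S_0\setminus S}\theta_j^2$. This proves the first inequality. The second holds because $2uz-\varphi z^2\le u^2/\varphi$ for all real $z$.

Now take $\theta=\theta_0$. The sum in (A.4) is at most $s_0^{1/2}\|h\|_2\le(s_0/\varphi)^{1/2}d_S$. Comparison with (A.3) gives $2d_S^2\le2\nu d_S+2u(s_0/\varphi)^{1/2}d_S$, which proves the last claim. ∎

**Lemma 2.** *Let $A_0\subseteq\dots\subseteq A_N\subseteq U$, and write $a_k=L(A_{k-1})-L(A_k)$. Suppose that, for some $\tau,\kappa>0$ and all $1\le k\le N$,*

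$$a_k\ge\tau\qquad\text{and}\qquad a_k\ge\kappa\,\rho(A_{k-1})^2 .$$

*Then*

$$N\le\frac{4s_0}{\kappa\varphi}+\frac{\nu^2}{\tau}.$$

*Proof.* For every $u>0$,

$$\sum_{k:\,a_k\le\kappa u^2}a_k\ \le\ \nu^2+\sum_{j\in S_0}\big(2u|\theta_{0j}|-\varphi\theta_{0j}^2\big)_+ . \tag{A.5}$$

This is trivial if the left sum is empty. Otherwise, let $k$ be its first index, so that $\rho(A_{k-1})\le u$. The left sum is at most $a_k+\dots+a_N=L(A_{k-1})-L(A_N)$. Lemma 1 applied to $A_{k-1}$ and (A.3) applied to $A_N$ now give (A.5).

Multiply (A.5) by $2/(\kappa u^3)$ and integrate over $u\ge(\tau/\kappa)^{1/2}$. For any $a>0$,

$$\int_{(a/\kappa)^{1/2}}^\infty\frac{2\,du}{\kappa u^3}=\frac1a .$$

Since $a_k\ge\tau$, each step contributes exactly $1$, and the left side becomes $N$. The term $\nu^2$ becomes $\nu^2/\tau$. A coefficient of magnitude $z>0$ contributes at most

$$\frac2\kappa\int_{\varphi z/2}^\infty\frac{2uz-\varphi z^2}{u^3}\,du=\frac2\kappa\Big(\frac4\varphi-\frac2\varphi\Big)=\frac4{\kappa\varphi}.$$

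Summing over the $s_0$ coefficients proves the lemma. ∎

In what follows, $A_k$ is the model after $k$ steps of the algorithm under study.

### A.2 Proof of Theorem 1

Use $\mathbb R^n$ with $\langle v,w\rangle=\mathbb E_n[v_iw_i]$, so that $L=\ell$. Suppose $0<\varphi\le\varphi_{\min}(|U|)(G)$. For $h$ supported on $U$,

$$|\langle\varepsilon,Xh\rangle|\le\lambda\|h\|_1\le\lambda(|U|/\varphi)^{1/2}\|Xh\|. \tag{A.6}$$

Thus (A.2) holds with $\nu^2=|U|\lambda^2/\varphi$.

For (a), take $U=\hat S\cup S_0$ and $\varphi=\varphi_{\min}(\hat s+s_0)(G)$. The stopping rule and (A.1) give $\rho(\hat S)\le t^{1/2}$. The last claim of Lemma 1 then yields (a).

For (b), assume $m\ge1$, and let $N$ be the step at which the $m$th index outside $S_0$ enters. Take $U=A_N\cup S_0$, which has $m+s_0$ elements, and $\varphi=\varphi_{\min}(m+s_0)(G)$. The hypothesis on $t$ gives $\nu^2\le(m+s_0)t/4$. By the selection rule and (A.1), Lemma 2 applies with $\tau=t$ and $\kappa=1$. Hence

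$$m\le N\le\frac{4s_0}{\varphi}+\frac{m+s_0}{4}.$$

Since $\varphi\le1$, this gives $3m\le17s_0/\varphi$, and (b) follows. ∎

### A.3 Proof of Theorem 2

Use the space of square-integrable random vectors with $\langle v,w\rangle=\mathrm E\,\mathbb E_n[v_iw_i]$, so that $L=\mathscr E$. The component $\varepsilon^{\rm o}$ is orthogonal to every covariate. By Condition 2 and Cauchy–Schwarz, (A.2) therefore holds with $\nu^2=c'/(2\varphi)$ for every set $U$ of size at most $K$.

The three implications of Condition 1 hold together with probability at least $1-\alpha-\delta$. Fix an outcome where they do. The realized sets $A_k$ are then fixed index sets, to which the deterministic lemmas apply. Put $N=\min\{\hat s,K-s_0\}$ and $U=A_N\cup S_0$.

*Part (b).* Consider one of the first $N$ steps, at which $j$ is added to $S$. Condition 1.2 gives $g_j(S)>c'$. Let $k\notin S$.

- If $W_{kS}\le W_{jS}$, then Condition 1.3 gives $g_j(S)\ge c''g_k(S)$.
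- If $W_{kS}>W_{jS}$, then the selection rule forces $T_{kS\alpha}=0$. This cannot happen for ordered tests. For other tests, Condition 1.1 gives $g_k(S)<c$, so $g_j(S)\ge(c'/c)g_k(S)$.

By (A.1), it follows that $g_j(S)\ge\kappa\rho(S)^2$. Lemma 2 with $\tau=c'$ gives $N\le B<K-s_0$. Therefore $N=\hat s$, which proves (b).

*Part (a).* No test for an unselected covariate rejects at termination. Condition 1.1 and (A.1) give $\rho(\hat S)\le c^{1/2}$. Apply Lemma 1 with $\theta=b_{S_0}$.

*Part (c).* Let $b=b_{\hat S}$ be the population coefficient vector. By (A.2) and the last claim of Lemma 1,

$$\|\theta_0-b\|_2\le\varphi^{-1/2}d_{\hat S}\le\varphi^{-1}\big[(s_0c)^{1/2}+(c'/2)^{1/2}\big].$$

Now pass to the realized sample, and let $P$ be the projection in $\mathbb R^n$ on the selected covariates. Since $X\hat\theta=Py$ and $PXb=Xb$,

$$X(\hat\theta-\theta_0)=P\varepsilon-(I-P)X(\theta_0-b).$$

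The first term has empirical norm at most $\phi_-^{-1/2}\hat s^{1/2}\lambda$, by the computation (A.6) on the set $\hat S$ with $Xh=P\varepsilon$. The second has empirical norm at most $\phi_+^{1/2}\|\theta_0-b\|_2$. The triangle inequality gives (c). ∎

### A.4 Proof of Theorem 3

Use the empirical inner product and $U=A_N\cup S_0$. Then (A.2) holds with the stated $\varphi$ and $\nu$, and $\nu^2\le\ell(\theta_0)$. By (A.1), every step has $a_k\ge\rho(A_{k-1})^2$.

Let $\tau=a_k$ be the smallest of the $N$ gains. Then $s_0\tau/\varphi\le\nu^2$. This is trivial if $\tau=0$, and otherwise follows from Lemma 2 with $\kappa=1$ and $N\ge5s_0/\varphi$. Lemma 1 with $u=\tau^{1/2}$ now gives

$$\ell(A_N)\le\ell(A_{k-1})\le\ell(\theta_0)+s_0\tau/\varphi\le\ell(\theta_0)+\nu^2 .$$

∎
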